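# A short proof of the unweighted Kato estimate for degenerate elliptic operators of any order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We pass from the weighted Kato square root estimate to the unweighted one using one weighted $L^2$ inequality, local regularity and a good-$\lambda$ argument. This gives a short proof of theorems of Cruz-Uribe, Martell and Rios (order $2$) and Zhang (order $2m$). We also enlarge the class of admissible weights, and show that Zhang's statement needs a correction when $n<2m$.

## 1. Results

Let $w\in A_2(\mathbb R^n)$, $dw=w\,dx$, $D=\nabla^m$ and $H=H^m(w)$. Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(w)$. Let $B$ be a measurable complex matrix with
$$|B|\le c_2,\qquad \operatorname{Re}(BDu,Du)\ge c_1\|Du\|^2\quad(u\in H).$$
With $(a_{\alpha\beta})=wB$, this form defines the operator
$$L=D^*BD=(-1)^mw^{-1}\sum_{|\alpha|=|\beta|=m}\partial^\alpha(a_{\alpha\beta}\partial^\beta).$$
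Its adjoint $L^*$ is of the same type. It is known that
$$\mathcal D(L^{1/2})=H,\qquad \|L^{1/2}u\|\approx\|Du\|,\tag{K}$$
with constants depending only on $n,m,c_1,c_2,[w]_{A_2}$. This is due to [AHLMT, AHMT] for $w=1$, to [CR] for $m=1$, and to [Z1, Theorem 1.2] in general.

The problem studied in [CMR] for $m=1$, and in [Z2] for all $m$, is to deduce from (K) the unweighted estimate
$$\|L^{1/2}f\|_{L^p(dx)}\approx\|Df\|_{L^p(dx)}.\tag{K$_p$}$$
We take (K) as our starting point, exactly as those papers do. It suffices to treat $f\in C_c^\infty$, since $L^{1/2}$ and the estimate then extend to $W^{m,p}(\mathbb R^n)$ by density.

**Theorem 1.** *Let $s=\max\{2,1+\frac n{2m}\}$.*

*(a) If $w\in A_1\cap RH_s$, then $(\mathrm K_2)$ holds, with constants depending only on $n,m,c_1,c_2,[w]_{A_1},[w]_{RH_s}$.*

*(b) There is $\epsilon=\epsilon(n,m,c_1,c_2)\in(0,\frac1{2n})$ such that $(\mathrm K_2)$ holds for $w=|x|^{-\alpha}$ whenever $-\epsilon<\alpha<n/s$.*

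For $n\ge2m$ this is exactly the main theorem of [Z2] (Theorem 1.1 there), which contains [CMR, Theorem 1.2]. For $n<2m$, that theorem is stated with $s=1+\frac n{2m}<2$, although the result from which it is deduced, [Z2, Theorem 9.10], requires $RH_2$. Our exponent $s=2$ cannot be lowered in either part:

**Proposition 2.** *If $n<2m$, $w=|x|^{-n/2}$ and $B=I$, then $(\mathrm K_2)$ fails, although $w\in A_1\cap RH_\sigma$ for every $\sigma<2$.*

The same proof gives the more general equivalences of [Z2]. Put
$$r_w=\inf\{r:w\in A_r\},\qquad s_w=\sup\{\sigma:w\in RH_\sigma\},\qquad a_w=\max\Big\{r_w,\frac{2nr_w}{nr_w+2m}\Big\}.$$
Let $p_-\le2\le q_+$ be the critical exponents of [Z2], recalled in Section 5.1.

**Theorem 3.** *There is $q_0=q_0(n,m,c_1,c_2,[w]_{A_2})>2$ such that the following hold.*

*(a) $(\mathrm K_p)$ holds if $p>a_w$, $s_w>(p/a_w)'$ and $pr_w<\max\{q_0,q_+\}$.*

*(b) Let $a_0=\max\{r_w,p_-\}<p<q_+$ and $v\in A_{p/a_0}(w)\cap RH_{(q_+/p)'}(w)$. Then $\|L^{1/2}f\|_{L^p(v\,dw)}\approx\|Df\|_{L^p(v\,dw)}$.*

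*(c) Theorem 1 remains true with $s=\max\{2,\frac n{2m}\}$.*

In (a) and (b) the constants also depend on the exponents and on the weight and off-diagonal constants implicit in the hypotheses. Part (a) covers the range of [Z2, Theorem 9.10], with one hypothesis fewer. Part (b) is the weighted equivalence given by [Z2, Propositions 5.3 and 7.1]. Part (c) appears to be new even for $m=1$, where it replaces the bound $\alpha<\frac{2n}{n+2}$ of [CMR] by $\alpha<\min\{2,\frac n2\}$.

**What is simpler.** The proofs in [CMR, Z2] first build an $L^p$ theory of $L$. It includes off-diagonal estimates on balls, a holomorphic functional calculus, vertical square functions, the conservation property, weak-type bounds with Sobolev interpolation, and the Hodge projection. It rests on three extrapolation theorems of Auscher and Martell. Our proof of Theorem 1, which is complete at the end of Section 4, uses none of these.

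The new step is Lemma 6. It controls all the square functions we need by one application of Cauchy–Schwarz in $L^2(w)$. The surrounding devices are classical: exponential weights [D], sawtooth regions and good-$\lambda$ inequalities [BG, FS], pairing by conical square functions [CMS], and the Whitney splitting of a Sobolev function, used for square roots in [A]. Conical square functions for $m=1$ were studied in [CMP], building on [CMR].

## 2. Standard tools

A cube $Q$ has side $\ell_Q$, and $\operatorname{av}_Q$ denotes the Lebesgue average over $Q$. Set
$$\langle g\rangle_{a,Q}=\Big(\frac1{w(Q)}\int_Q|g|^a\,dw\Big)^{1/a},\qquad M_ag(x)=\sup_{Q\ni x,\ Q\text{ open}}\langle g\rangle_{a,Q},$$
$$P_t=e^{-t^{2m}L},\qquad D_{2k}=L^k,\qquad D_{2k+1}=DL^k.$$
Thus $D_j$ has order $jm$.

**Weights** (see [ST]). The $A_r$ conditions ($r>1$) and the $RH_\sigma$ conditions self-improve quantitatively. If $w\in A_r$, then $\operatorname{av}_Q|g|\lesssim\langle g\rangle_{r,Q}$, and $w(Q)/w(I)\lesssim(|Q|/|I|)^r$ for $I\subset Q$.

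The classes $A_r(w)$ and $RH_\sigma(w)$ are defined with $dw$ in place of $dx$. If $p>a$ and $v\in A_{p/a}(w)$, then $M_a$ is bounded on $L^p(v\,dw)$. Moreover, for some $\delta>0$, the measure $\mu=v\,dw$ satisfies $\mu(E)/\mu(Q)\lesssim(w(E)/w(Q))^\delta$ for all $E\subset Q$.

**Hilbert space calculus** (McIntosh; see [H]). Since $L$ is injective and comes from a closed sectorial form, for $\beta>0$ and $u\in L^2(w)$ we have
$$\int_0^\infty\|(t^{2m}L)^\beta P_tu\|^2\frac{dt}t\lesssim\|u\|^2,\qquad u=c\int_0^\infty(t^{2m}L)^{3/2}P_t^2u\,\frac{dt}t.\tag{1}$$
The last integral converges as an improper integral in $L^2(w)$.

**Gehring's lemma** (for doubling measures see [Ki, ZG]). Let $1\le a<2$. Suppose that $\langle g\rangle_{2,I}\le C(\langle g\rangle_{a,2I}+\langle h\rangle_{2,2I})$ whenever $2I\subset2Q$. Then
$$\langle g\rangle_{q,Q}\lesssim\langle g\rangle_{2,2Q}+\langle h\rangle_{q,2Q}\qquad(2\le q\le q_1),$$
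where $q_1>2$ and the constant depend only on $n,a,C$ and the doubling constant.

**Sobolev–Poincaré inequalities** (cf. [FKS]). Let $\Pi_Qu$ be the polynomial of degree less than $m$ with $\int_Q\nabla^k(u-\Pi_Qu)\,dx=0$ for all $k<m$. Telescoping the ordinary $L^1$ Poincaré inequality over the dyadic subcubes $I$ of $Q$ gives
$$|\nabla^k(u-\Pi_Qu)|\lesssim\sum_I\ell_I^{m-k}\big(\operatorname{av}_I|Du|\big)1_I\quad\text{a.e. on }Q,\qquad k<m.\tag{2}$$
If $w\in A_r$, $r\le a\le q<\infty$ and $\frac1a-\frac1q<\frac{m-k}{nr}$, then
$$\langle\nabla^k(u-\Pi_Qu)\rangle_{q,Q}\lesssim\ell_Q^{m-k}\langle Du\rangle_{a,Q}.\tag{3}$$
Indeed, the cubes of side $2^{-j}\ell_Q$ in (2) contribute at most $C2^{-j(m-k)}2^{jnr(1/a-1/q)}$ times the right side.

Equivalence of norms on polynomials also gives
$$\ell_Q^k\sup_Q|\nabla^k\Pi_Qu|\lesssim\langle u\rangle_{2,Q}+\ell_Q^m\langle Du\rangle_{2,Q}.\tag{4}$$
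Applying (3) and (4) on a grid of side $\rho$ yields the interpolation inequality $\|\nabla^ku\|\lesssim\rho^{-k}\|u\|+\rho^{m-k}\|Du\|$.

**Exponential weights.** Let $H_t^*\supset L^2(w)$ be the antidual of $H$ for the norm $\|u\|+t^m\|Du\|$.

**Lemma 4** (Davies' estimate). *Let $\phi$ be real, smooth and bounded, with $|\nabla^k\phi|\le\kappa t^{-k}$ for $1\le k\le m$. Then, for $j\ge0$,*
$$\|e^\phi t^{jm}D_jP_th\|\le C_{j,\kappa}\|e^\phi h\|_{H_t^*}.$$
*In particular, if $d\ge0$ is $1$-Lipschitz, then $\|e^{d/t}t^{jm}D_jP_th\|\lesssim\|e^{d/t}h\|$.*

*Proof.* Rescale to $t=1$. The form $(BD(e^{-\phi}u),D(e^\phi z))$ of $L_\phi=e^\phi Le^{-\phi}$ differs from that of $L$ by lower order terms with bounded coefficients. By the interpolation inequality it is bounded on $H$, and its real part at $z=u$ is at least $\frac{c_1}2\|Du\|^2-C\|u\|^2$.

Hence $L_\phi$ generates a holomorphic semigroup, and $L_\phi^ke^{-L_\phi}:H^*\to H$ is bounded in terms of these constants. Since $\|e^\phi Du\|\lesssim\|e^\phi u\|_H$, the first claim follows. For the second, let $\phi$ be $\min\{d/t,R\}$ mollified at scale $t$, and let $R\to\infty$. ∎

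## 3. Local regularity

For $i\in\{0,1\}$ and $u\in\bigcap_k\mathcal D(L^k)$, put
$$[u]_{i,I}=\sum_{j=0}^N\ell_I^{jm}\langle D_{i+j}u\rangle_{2,2I}.$$
The value of $N$ is immaterial, and we increase it when convenient. For $2\le q<\infty$, we say that $R_i(L,q)$ holds if, for some $N$,
$$\langle D_iu\rangle_{q,I}\lesssim[u]_{i,I}\quad\text{for all such }u\text{ and all cubes }I.$$
Thus $R_0$ is a Sobolev-type estimate for $u$, and $R_1$ is a Meyers-type estimate for $Du$.

**Lemma 5.**

*(i) If $w\in A_r$, $r\le2$ and $\frac12-\frac1q<\frac m{nr}$, then $R_0(L,q)$ holds.*

*(ii) $R_1(L,q)$ implies $R_0(L,q)$.*

*(iii) $R_1(L,q_0)$ holds for some $q_0>2$. The exponent and the constant depend only on $n,m,c_1,c_2$ and an upper bound for $[w]_{A_2}$.*

*Proof.* Parts (i) and (ii) follow from (3) and (4), with $a=2$ and $a=q$ respectively.

For (iii), let $0\le\zeta\le1$ be a standard cutoff, equal to $1$ on $I$ and supported in $2I$. Put
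$$\eta=\zeta^m,\qquad z=u-\Pi_{2I}u,\qquad E=1_{2I}\sum_{k<m}\ell_I^{k-m}|\nabla^kz|.$$
Leibniz' rule gives $D(\eta z)=\eta Du+O(E)$ and $D(\eta^2z)=\eta^2Du+O(\eta E)$. So the ellipticity inequality for $\eta z$ gives
$$\|\eta Du\|^2\lesssim|(Lu,\eta^2z)|+\|\eta Du\|\,\|E\|+\|E\|^2.$$
Hence $\|\eta Du\|\lesssim\|E\|+\ell_I^m\|1_{2I}Lu\|$. Choose $a<2$ so close to $2$ that $w\in A_a$ and $\frac1a-\frac12<\frac1{na}$. By (3),
$$\langle Du\rangle_{2,I}\lesssim\langle Du\rangle_{a,2I}+\ell_I^m\langle Lu\rangle_{2,2I}.$$
For $q_0>2$ close to $2$, Gehring's lemma with $h=\ell_Q^mLu$ gives
$$\langle Du\rangle_{q_0,Q}\lesssim\langle Du\rangle_{2,2Q}+\ell_Q^m\langle Lu\rangle_{q_0,2Q}.$$
By (3) and (4) applied to $Lu$, the right side is at most $C[u]_{1,Q}$. ∎

## 4. Proof of Theorem 1

### 4.1. The key estimate

Let $Q_0$ be a cube of side $\ell$, let $F\subset\overline{Q_0}$ be compact and nonempty, and let $d=\operatorname{dist}(\cdot,F)$. Take a Whitney decomposition $\mathcal W$ of $\mathbb R^n\setminus F$ in which the cubes $2I$ have bounded overlap and $d\approx\ell_I$ on $2I$.

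**Lemma 6.** *Suppose that $\int\|h_t\|^2\frac{dt}t\le1$, and that $h_t(x)$ is supported where $t_0\le t\le\ell$ and $d(x)\le2\sqrt n\,t$, for some $t_0>0$. Put*
$$W=\int t^{2m}LP_th_t\,\frac{dt}t,\qquad V=\int t^mP_th_t\,\frac{dt}t.$$
*Then, for every $N$, and uniformly in $t_0$, $F$ and $Q_0$,*
$$\int_{\mathbb R^n}(|W|+|DV|)\,dw+\sum_{I\in\mathcal W}w(I)\big([W]_{0,I}+[V]_{1,I}\big)\lesssim w(Q_0)^{1/2}.$$

*Proof.* We have $\|W\|+\|L^{1/2}V\|\lesssim1$, by duality and (1) for $L^*$. By (K), also $\|DV\|\lesssim1$.

Let $T_t=t^{km}D_kP_t$ and $\beta>0$. Since $\int_0^\infty(d/t)^{2\beta}e^{-2d/t}\frac{dt}t\le C_\beta$, Cauchy–Schwarz in $t$ and Lemma 4 give
$$\Big\|\int\Big(\frac dt\Big)^\beta|T_th_t|\frac{dt}t\Big\|^2\lesssim\int\|e^{d/t}T_th_t\|^2\frac{dt}t\lesssim\int\|e^{d/t}h_t\|^2\frac{dt}t\lesssim1.\tag{5}$$

Let $U$ be $d^{jm}D_jW$ or $d^{jm}D_{j+1}V$, with $j\ge0$. In both cases $U=\int(d/t)^{jm}T_th_t\frac{dt}t$ for a suitable $k$. Thus $\|U\|\lesssim1$, by the first paragraph if $j=0$ and by (5) otherwise.

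Since $t\le\ell$, (5) with $\beta=jm+n+1$ improves this to
$$\|\omega U\|\lesssim1,\qquad\text{where }\omega=1+(d/\ell)^{n+1}.$$
Also $\|\omega^{-1}\|^2\lesssim w(Q_0)$, because $w(2^kQ_0)\lesssim2^{2nk}w(Q_0)$. On each $2I$ the function $\omega$ is comparable to a constant, so Cauchy–Schwarz gives
$$\int|U|\,dw+\sum_Iw(I)\langle U\rangle_{2,2I}\lesssim\|\omega^{-1}\|\,\|\omega U\|\lesssim w(Q_0)^{1/2}.$$
Sum over $j\le N$, using $d\approx\ell_I$ on $2I$. ∎

### 4.2. Three square functions

For a family of functions $(u_t)_{t>0}$, define, with $Q$ ranging over dyadic cubes,
$$e_Q=\int_{\ell_Q/2}^{\ell_Q}\langle u_t\rangle_{2,Q}^2\frac{dt}t,\qquad S(u_t)=\Big(\sum_Qe_Q1_Q\Big)^{1/2}.$$
By Cauchy–Schwarz,
$$\int_0^\infty|(u_t,z_t)|\frac{dt}t\le\int S(u_t)\,S(z_t)\,dw.\tag{6}$$

**Proposition 7.** *Let $X=L^p(v\,dw)$, with $1<p<\infty$ and $v\in A_p(w)$. Let $g,G\in L^2(w)$ and $f\in C_c^\infty$.*

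*(a) If $R_0(L,q)$ holds, then $\|S((t^{2m}LP_t)^*g)\|_X\lesssim\|M_{q'}g\|_X$.*

*(b) If $R_1(L,q)$ holds, then $\|S((t^mDP_t)^*G)\|_X\lesssim\|M_{q'}G\|_X$.*

*(c) If $R_0(L,q)$ holds and $w\in A_{q'}$, then $\|S((t^mLP_t)^*f)\|_X\lesssim\|M_{q'}Df\|_X$.*

*Proof.* In each case let $\mathcal M$ be the maximal function on the right. By monotone convergence we may keep finitely many $e_Q$ and set the others to zero. We first show that, if $Q_0$ is dyadic and $F=\overline{Q_0}\cap\{\mathcal M\le\lambda\}$, then
$$\sum_{Q\subset Q_0,\ Q\cap F\ne\emptyset}e_Q\,w(Q)\lesssim\lambda^2w(Q_0).\tag{7}$$

Assume $F\ne\emptyset$. The left side of (7) is the square of an $L^2(dw\,dt/t)$ norm over a union of boxes $Q\times(\ell_Q/2,\ell_Q]$. On these boxes $d\le2\sqrt n\,t$. By duality it suffices to bound, respectively,
$$|(g,W)|,\qquad|(G,DV)|,\qquad|(f,LV)|$$
by $C\lambda w(Q_0)^{1/2}$, with $W$ and $V$ as in Lemma 6.

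*Case (a).* We have $|g|\le\lambda$ a.e. on $F$. A fixed dilate of each $I\in\mathcal W$ meets $F$, so $\langle g\rangle_{q',I}\lesssim\lambda$. Hölder's inequality and $R_0(L,q)$ give
$$\int_I|g||u|\,dw\lesssim w(I)\langle g\rangle_{q',I}[u]_{0,I}.\tag{8}$$
Hence $|(g,W)|\lesssim\lambda\int_F|W|\,dw+\lambda\sum_Iw(I)[W]_{0,I}$, and Lemma 6 applies.

*Case (b).* In the same way, $|(G,DV)|\lesssim\lambda\int_F|DV|\,dw+\lambda\sum_Iw(I)[V]_{1,I}$.

*Case (c).* Take a partition of unity $\eta_I\in C_c^\infty(2I)$ on $\mathbb R^n\setminus F$ with $|\nabla^k\eta_I|\lesssim\ell_I^{-k}$, and put
$$b=\sum_I\eta_I(f-\Pi_{2I}f).$$
The nonzero terms are supported in a fixed bounded set. By (3) and bounded overlap, the series converges in $H$. In particular, $b$ and $Db$ vanish a.e. on $F$.

Fix $J\in\mathcal W$. The cubes $2I$ that meet $J$ are boundedly many, have size comparable to $J$, and lie in a fixed dilate $\hat J$ that meets $F$. For these cubes, (3) and equivalence of norms on polynomials give
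$$\langle b\rangle_{q',J}\lesssim\lambda\ell_J^m,\qquad\sup_{\hat J}|\nabla^k(\Pi_{2I}f-\Pi_{\hat J}f)|\lesssim\lambda\ell_J^{m-k}.$$
On $J$ we therefore have
$$D(f-b)=\sum_ID\big(\eta_I(\Pi_{2I}f-\Pi_{\hat J}f)\big)=O(\lambda).$$
Since $|Df|\le\lambda$ a.e. on $F$, it follows that $|D(f-b)|\lesssim\lambda$ a.e. on $\mathbb R^n$. Now write
$$(f,LV)=(D(f-b),BDV)+(b,LV).$$
Apply (8) to $b$ and $LV$, and note that $\ell_J^m[LV]_{0,J}\le[V]_{1,J}$ after increasing $N$ on the right. We get
$$|(f,LV)|\lesssim\lambda\int|DV|\,dw+\lambda\sum_Jw(J)[V]_{1,J}.$$
Lemma 6 completes the proof of (7).

*The good-$\lambda$ step.* The set $\{S>\lambda\}$ is the disjoint union of the maximal dyadic cubes $Q_0$ with $\sum_{Q\supseteq Q_0}e_Q>\lambda^2$. On $E=Q_0\cap\{S>2\lambda,\ \mathcal M\le\gamma\lambda\}$, maximality gives $\sum_{Q\subseteq Q_0}e_Q1_Q>3\lambda^2$. So (7), at height $\gamma\lambda$, gives $w(E)\lesssim\gamma^2w(Q_0)$. For $\mu=v\,dw$ it follows that
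$$\mu\{S>2\lambda\}\le C\gamma^{2\delta}\mu\{S>\lambda\}+\mu\{\mathcal M>\gamma\lambda\}.$$
Integrate against $\lambda^{p-1}d\lambda$ and take $\gamma$ small. The first term on the right can be absorbed, because $S$ is bounded with compact support. ∎

### 4.3. Conclusion

**Theorem 8.** *Let $1<a\le2\le q<\infty$ and $w\in A_a$. Assume $R_0(L^*,a')$ and $R_1(L,q)$. If $a<p<q$ and $v\in A_{p/a}(w)\cap RH_{(q/p)'}(w)$, then*
$$\|L^{1/2}f\|_{L^p(v\,dw)}\approx\|Df\|_{L^p(v\,dw)}\qquad(f\in C_c^\infty).$$

*Proof.* The dual of $X=L^p(v\,dw)$ under $(\cdot,\cdot)$ is $X'=L^{p'}(v^{1-p'}dw)$. The operator $M_a$ is bounded on $X$. Since $v\in A_p(w)\cap RH_{(q/p)'}(w)$, we have
$$\langle v^{1-p'}\rangle_{1,Q}\,\langle v\rangle_{(q/p)',Q}^{p'-1}\lesssim1.$$
This says that $v^{1-p'}\in A_{p'/q'}(w)$, so $M_{q'}$ is bounded on $X'$.

By (K), the reproducing formula in (1) converges in $H$ when $u=f$. Thus, for bounded compactly supported $g$ and $G$,
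$$(L^{1/2}f,g)=c\int_0^\infty\big(t^mLP_tf,\ (t^{2m}LP_t)^*g\big)\frac{dt}t,$$
$$(Df,G)=c\int_0^\infty\big(t^{2m}LP_tL^{1/2}f,\ (t^mDP_t)^*G\big)\frac{dt}t.$$
Apply (6) and Hölder's inequality. Bound the left factors in $X$ by Proposition 7(c) and (a), applied to $L^*$ with exponent $a'$. Bound the right factors in $X'$ by Proposition 7(a) and (b), using Lemma 5(ii). The result is
$$|(L^{1/2}f,g)|\lesssim\|Df\|_X\|g\|_{X'},\qquad|(Df,G)|\lesssim\|L^{1/2}f\|_X\|G\|_{X'}.$$
Take suprema over $g$ and $G$. ∎

For $v=w^{-1}$, the condition on $v$ is, directly from the definitions, $w\in RH_{(p/a)'}\cap A_{q/p}$. By Lemma 5(i), $(\mathrm K_p)$ therefore holds whenever $R_1(L,q)$ holds, $1<a\le2$, $r\le a<p<q$, and
$$w\in A_r\cap A_{q/p}\cap RH_{(p/a)'},\qquad\frac1a-\frac12<\frac m{nr}.\tag{9}$$

**Proof of Theorem 1.** Take $p=2$ and $q=q_0$ from Lemma 5(iii).

(a) By self-improvement, $w\in RH_\sigma$ for some $\sigma>s$. Take $r=1$ and $a=2/\sigma'\in(1,2)$. Then $\frac1a-\frac12=\frac1{2(\sigma-1)}<\frac mn$, so (9) holds. All constants have the stated dependence.

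(b) Part (a) covers $0\le\alpha<n/s$. The weights $|x|^\beta$ with $0\le\beta\le\frac12$ lie in $RH_\infty$ and have uniformly bounded $A_2$ constants. So one exponent $q_0=q_0(n,m,c_1,c_2)$ serves for all of them. They lie in $A_{q_0/2}$ when $\beta<n(q_0/2-1)$, and then (9) holds with $r=a<2$ close to $2$. Take $\epsilon=\min\{\frac1{4n},\,n(q_0/2-1)\}$. ∎

## 5. Complements

Nothing in this section is needed for Theorem 1.

### 5.1. Proof of Theorem 3(a) and (b)

The exponent $q_+$ is the supremum of the $\tilde q\ge2$ for which $\tau^{1/2}De^{-\tau L}$ has $L^2(w)$–$L^{\tilde q}(w)$ off-diagonal estimates on balls, in the sense of [Z2, Section 2.3]. The exponent $(p_-)'$ is the corresponding supremum for $e^{-\tau L^*}$.

We use only the following consequence of that definition, obtained by summing over annuli. For some $K$,
$$\langle t^{im}D_iP_tg\rangle_{\tilde q,I}\lesssim(\ell_I/t)^K\,w(I)^{-1/2}\|g\|\qquad(0<t\le\ell_I).\tag{10}$$
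This holds with $i=1$ if $2\le\tilde q<q_+$. It holds with $i=0$, and $L^*$ in place of $L$, if $2\le\tilde q<(p_-)'$.

**Lemma 9.** *Estimate (10) implies $R_i(L,q)$ for $2\le q<\tilde q$.*

*Proof.* Normalize $\ell_I=w(I)=1$. Since the semigroup is contractive, there is an integer $J\ge1$ with
$$\langle D_ie^{-\tau L}g\rangle_{\tilde q,I}\lesssim(1+\tau^{1-J})\|g\|\qquad(\tau>0).\tag{11}$$
Let $\pi=0$ if $i=0$, and $\pi=\Pi_{2I}u$ if $i=1$. Take $\eta\in C_c^\infty(2I)$ equal to $1$ on $\frac32I$, and put
$$z_k=(1+L)^ku-\pi,\qquad E_k=(1+L)(\eta z_k)-\eta z_{k+1}\in H^*.$$
Let $A=[u]_{i,I}$ with $N=2J+1$. By (3) and (4), $\|\eta z_k\|_H\lesssim A$ for $k\le J$. Hence $\|E_k\|_{H^*}\lesssim A$ for $k<J$. Also, $E_k$ vanishes in the interior of $\frac32I$. Telescoping gives
$$\eta z_0=(1+L)^{-J}(\eta z_J)+\sum_{k<J}(1+L)^{-k-1}E_k,\qquad(1+L)^{-k-1}=\frac1{k!}\int_0^\infty\tau^ke^{-\tau}e^{-\tau L}\,d\tau.$$

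On $I$ we have $D_i(\eta z_0)=D_iu$. By (11), the first term contributes $O(A)$ to $\langle D_iu\rangle_{q,I}$.

For the other terms, (11) and the semigroup property give $\langle D_iP_tE_k\rangle_{\tilde q,I}\lesssim(1+t^{-C})A$. For $t\le1$, apply Lemma 4 with $\phi=\chi/t$, where $\chi\in C_c^\infty(\frac54I)$ equals $1$ on $I$. Since $e^\phi E_k=E_k$, this gives $\langle D_iP_tE_k\rangle_{2,I}\lesssim t^{-2m}e^{-1/t}A$. By Hölder's inequality, $\langle D_iP_tE_k\rangle_{q,I}\lesssim A$ for all $t>0$. Integrating in $\tau=t^{2m}$ finishes the proof. ∎

For Theorem 3(a), choose $q$ strictly between $\max\{2,pr_w\}$ and $\max\{q_0,q_+\}$. Then $R_1(L,q)$ holds by Lemma 5 or Lemma 9. Choose $a$ slightly above $a_w$, and then $r$ slightly above $r_w$. These choices satisfy (9).

For Theorem 3(b), the conditions on $v$ self-improve. So Lemma 9 allows us to apply Theorem 8 with $a$ slightly above $a_0$ and $q$ slightly below $q_+$. If an endpoint equals $2$, use $2$ itself, since $R_i(\cdot,2)$ is trivial. ∎

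### 5.2. Proof of Theorem 3(c)

By self-improvement, $w\in A_1\cap RH_\sigma$ for some $\sigma>\max\{2,\frac n{2m}\}$. Choose $q\in(2,\sigma)$ so close to $2$ that
$$\theta=m+\frac nq-\frac n2-\frac n{2\sigma}>0.$$
Normalize $\ell_Q=w(Q)=1$. For a subcube $I$ of side $\rho$, the reverse Hölder inequality gives $\operatorname{av}_Iw\lesssim\rho^{-n/\sigma}$. Therefore
$$\rho^m\big(\operatorname{av}_I|Du|\big)\|w\|_{L^q(I,dx)}\lesssim\rho^{m+n/q-n/2}(\operatorname{av}_Iw)^{1/2}\|1_IDu\|\lesssim\rho^\theta\|1_IDu\|.$$
Insert this in (2). Sum in $\ell^q$ within each generation, and then sum over the generations. Together with (4), this gives
$$\|wu\|_{L^q(Q,dx)}\lesssim\langle u\rangle_{2,Q}+\langle Du\rangle_{2,Q}.$$

Hölder's inequality for $dx$ now gives (8) with $(\operatorname{av}_I|g|^{q'})^{1/q'}$ in place of $\langle g\rangle_{q',I}$. Cases (a) and (c) of Proposition 7 use $R_0$ only through (8), and their bounds for $g$, $b$ and $D(f-b)$ hold equally with Lebesgue averages. Both cases therefore hold with the unweighted version of $M_{q'}$, which is bounded on $L^2(dx)$.

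This bounds the left factors in the proof of Theorem 8 for $X=L^2(dx)$. The right factors need only $w^{-1}\in A_2(w)\cap RH_{(q_0/2)'}(w)$. This means $w\in RH_2\cap A_{q_0/2}$, which holds. The statement for power weights follows as before. ∎

### 5.3. Proof of Proposition 2

Here $L=D^*D$ is self-adjoint and nonnegative. Suppose that $(\mathrm K_2)$ holds. By cutoff and mollification, it then holds on $Y=H\cap H^m(\mathbb R^n)$. We obtain a contradiction from slow truncations of the fundamental solution of $L^{1/2}$.

Since $n<2m$ and $w\ge1$ near $0$, evaluation at $0$ defines an element $\delta_0\in H^*$. Put $k_t=P_t\delta_0$. By scaling, $k_t(x)=t^{-n/2}k_1(x/t)$.

Lemma 4, with bounded smooth truncations of $(1+|x|^2)^{1/2}$, gives $e^{|x|}D_jk_t\in L^2(w)$, locally uniformly in $t>0$. Hence $k_t\in Y$ and $k_1\in L^1(dx)\cap L^\infty$. Consequently
$$\int|k_{2^i}k_{2^j}|\,dx\lesssim2^{-|i-j|n/2}.\tag{12}$$

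Put
$$f_j=L^{1/2}\int_{4^{mj}}^{4^{m(j+1)}}e^{-\tau L}\delta_0\,d\tau,\qquad\text{so that}\qquad L^{1/2}f_j=k_{2^j}-k_{2^{j+1}}.$$
We check that $f_j\in Y$. For small $t$ we can write $f_j=P_tg$ with $g\in L^{1/2}Y$. By $(\mathrm K_2)$, $g\in L^2(w)\cap L^2(dx)$, that is, $(1+|x|)^{n/4}g\in L^2(w)$. Lemma 4, with truncations of $\frac n8\log(1+|x|^2)$, gives the same property for $f_j$ and $Df_j$.

Now let $f=\sum_j(1-|j|/J)_+f_j$. Summation by parts writes $L^{1/2}f$ as a sum of $2J$ terms $\pm k_{2^j}/J$ with distinct indices $j$. So $(\mathrm K_2)$ and (12) give
$$\|Df\|_{L^2(dx)}\lesssim\|L^{1/2}f\|_{L^2(dx)}\lesssim J^{-1/2}.$$

The function $Lk_1=D^*Dk_1$ annihilates polynomials of degree less than $m$, by the exponential decay. Let $Q$ be the unit cube centred at $0$. The Sobolev embedding on the cubes $2^iQ$, with telescoping, gives $|f-\Pi_Qf|\lesssim(1+|x|)^m\|Df\|_{L^2(dx)}$. Thus
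$$|(f,Lk_1)|=|(f-\Pi_Qf,Lk_1)|\lesssim J^{-1/2}.$$
On the other hand, for every $j$,
$$(f_j,Lk_1)=\int_{4^{mj}}^{4^{m(j+1)}}\|L^{3/4}e^{-(\tau+1)L/2}\delta_0\|^2\,d\tau>0.$$
So $(f,Lk_1)\ge(f_0,Lk_1)>0$ for all $J$. Letting $J\to\infty$ gives a contradiction. ∎

## References

- [A] P. Auscher, On $L^p$ estimates for square roots of second order elliptic operators on $\mathbb R^n$, *Publ. Mat.* 48 (2004).
- [AHLMT] P. Auscher, S. Hofmann, M. Lacey, A. McIntosh, Ph. Tchamitchian, The solution of the Kato square root problem for second order elliptic operators on $\mathbb R^n$, *Ann. of Math.* 156 (2002).
- [AHMT] P. Auscher, S. Hofmann, A. McIntosh, Ph. Tchamitchian, The Kato square root problem for higher order elliptic operators and systems on $\mathbb R^n$, *J. Evol. Equ.* 1 (2001).
- [BG] D. Burkholder, R. Gundy, Distribution function inequalities for the area integral, *Studia Math.* 44 (1972).
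- [CMP] L. Chen, J. M. Martell, C. Prisuelos-Arribas, Conical square functions for degenerate elliptic operators, *Adv. Calc. Var.* 13 (2020).
- [CMR] D. Cruz-Uribe, J. M. Martell, C. Rios, On the Kato problem and extensions for degenerate elliptic operators, *Anal. PDE* 11 (2018).
- [CMS] R. Coifman, Y. Meyer, E. Stein, Some new function spaces and their applications to harmonic analysis, *J. Funct. Anal.* 62 (1985).
- [CR] D. Cruz-Uribe, C. Rios, The Kato problem for operators with weighted ellipticity, *Trans. Amer. Math. Soc.* 367 (2015).
- [D] E. B. Davies, Uniformly elliptic operators with measurable coefficients, *J. Funct. Anal.* 132 (1995).
- [FKS] E. Fabes, C. Kenig, R. Serapioni, The local regularity of solutions of degenerate elliptic equations, *Comm. Partial Differential Equations* 7 (1982).
- [FS] C. Fefferman, E. Stein, $H^p$ spaces of several variables, *Acta Math.* 129 (1972).
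- [H] M. Haase, *The Functional Calculus for Sectorial Operators*, Birkhäuser, 2006, Chapters 5 and 7.
- [Ki] J. Kinnunen, Higher integrability with weights, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 19 (1994).
- [ST] J.-O. Strömberg, A. Torchinsky, *Weighted Hardy Spaces*, Lecture Notes in Math. 1381, Springer, 1989.
- [Z1] G. Zhang, The Kato problem for weighted elliptic and parabolic operators of higher order, arXiv:2503.01636.
- [Z2] G. Zhang, The Kato problem and extensions for degenerate elliptic operators of higher order in weighted spaces, arXiv:2511.04046.
- [ZG] A. Zatorska-Goldstein, Very weak solutions of nonlinear subelliptic equations, *Ann. Acad. Sci. Fenn. Math.* 30 (2005).
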